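\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\wX}{\widehat X}

\begin{document}

\title[A Hull with No Nontrivial Gleason Parts in $\C^2$]{A Short Construction of a Hull\\ with No Nontrivial Gleason Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cole, Ghosh, and Izzo found a nontrivial polynomial hull in $\C^3$ that has only one-point Gleason parts and carries no nonzero bounded point derivations. A short, self-contained proof of their theorem is given, based on one quadratic recursion for polynomials. The proof works equally well in $\C^2$, which answers a question of Izzo.
\end{abstract}
\maketitle

\section{Introduction}

Gabriel Stolzenberg \cite{Stol} showed that the polynomial hull $\wX$ of a compact set $X$ in $\C^2$ can be larger than $X$ without containing an analytic disc. Brian Cole, Swarup Ghosh, and Alexander Izzo \cite[Theorem~1.1]{CGI} showed that for a suitable set in $\C^3$, two weaker traces of analytic structure, nontrivial Gleason parts and nonzero bounded point derivations, are missing as well. We give an elementary proof of the following result, whose case $N=3$ contains their theorem.

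\begin{theorem}\label{main}
For each $N\geq 2$, the unit sphere of $\C^N$ contains a compact set $X$ such that $0\in\wX\setminus X$, each point of $\wX$ is a one-point Gleason part for $P(X)$, and every bounded point derivation on $P(X)$ is zero.
\end{theorem}

The case $N=2$ was left open by Izzo \cite{Izzo-doubly}, who obtained a set in $\C^2$ for which one prescribed point of $\wX\setminus X$ is a one-point part. We know of no earlier solution. No smaller dimension is possible, since for $X$ in the plane the set $\wX\setminus X$ is open.

As in \cite{CGI}, the goal is to make the squares dense in $P(X)$; Cole observed in his dissertation \cite{Cole} that this is enough. The proof in \cite{CGI} starts from a hull with dense invertibles due to Garth Dales and Joel Feinstein \cite{DF}. It adjoins square roots in an infinite tower of Cole extensions, retaining dense invertibles by a theorem of Thomas Dawson and Feinstein \cite{DawF}, and passes to the limit algebra. A lemma on generators and a reordering of the adjoined functions then show that three functions generate this algebra.

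None of those steps is needed here, because approximate square roots can be had without adding coordinates. Suppose the set under construction is to lie where a polynomial $F$ is small, and we want a polynomial $p$ to be nearly a square on it. We replace $F$ by
\[
(a+tF)^2-p,\qquad\text{where } a^2=p(0) \text{ and $t$ is large.}
\]
Where the new polynomial is small, $p$ is nearly a square, and $F$ is still small. If $F$ vanishes at the origin then so does the new polynomial, and the maximum principle keeps the origin in the hull.

This device has well-known antecedents. John Wermer \cite{Wermer} built a hull without analytic discs by intersecting nested sets of the form $\{|P_n|\leq\varepsilon_n\}$. Closest to our construction is the version of Wermer's example given by Romain Dujardin \cite[Section~1]{Duj}, following Julien Duval and Nessim Sibony \cite{DS}. It uses the recursion $P_{n+1}=(P_n-\sigma)^2-\varepsilon_{n+1}A_{n+1}$, with affine functions $A_n$ whose role is to create branching. What we add is the observation that a dense sequence of polynomials may be put in place of the $A_n$, and that the inequalities defining the set then make the squares dense.

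The same argument settles a second question from \cite{Izzo-doubly}. The corresponding statement for $\C^4$ is due to Izzo \cite[Theorem~7.2]{Izzo-spaces}.

\begin{theorem}\label{cantor}
The space $\C^3$ contains a Cantor set $E$ with $\widehat E\neq E$ such that $P(E)$ has no nontrivial Gleason parts and no nonzero bounded point derivations.
\end{theorem}

The paper \cite{CGI} also shows that its example can be given dense invertibles, and it constructs a doubly generated counterexample to the peak point conjecture. We do not treat those further results.

Section~2 fixes terminology and proves two known facts. Section~3 contains the proof of Theorem~\ref{main}, and Section~4 that of Theorem~\ref{cantor}.

\section{Preliminaries}

Let $X\subset\C^N$ be compact, and let $\|\cdot\|_X$ be the supremum norm on $X$. The closure of the polynomials in this norm is the uniform algebra $P(X)$. Its maximal ideal space is identified, as usual, with the \emph{polynomial hull}
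\[
\wX=\{z\in\C^N: |g(z)|\leq\|g\|_X \text{ for every polynomial } g\}.
\]
We write $B$ for the open unit ball of $\C^N$ and $S$ for its boundary.

Two characters $\varphi$ and $\psi$ of a uniform algebra $A$ belong to the same \emph{Gleason part} when $\|\varphi-\psi\|<2$ in $A^*$. A \emph{bounded point derivation} at $\varphi$ is a functional $d\in A^*$ with $d(fg)=\varphi(f)d(g)+\varphi(g)d(f)$ for all $f,g\in A$.

The first lemma is Cole's \cite[Lemma~1.1]{Cole}. We include the standard proof.

\begin{lemma}\label{squares}
If $\{g^2:g\in A\}$ is dense in a uniform algebra $A$, then every Gleason part for $A$ is a single point, and every bounded point derivation on $A$ is zero.
\end{lemma}

\begin{proof}
Fix a character $\varphi$ with kernel $M$. Given $f\in M$, choose $g_k\in A$ with $g_k^2\to f$. Then $\|g_k\|^2\to\|f\|$ and $\varphi(g_k)\to0$. So after subtracting the constant $\varphi(g_k)$ from $g_k$, we may assume that $g_k\in M$.

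If $d$ is a bounded point derivation at $\varphi$, then $d(f)=\lim 2\varphi(g_k)d(g_k)=0$. Thus $d$ vanishes on $M$. Also $d(1)=2d(1)$, so $d=0$.

If $\psi\neq\varphi$ is a character, let $\rho\in(0,1]$ be the norm of $\psi|_M$. Then $|\psi(f)|=\lim|\psi(g_k)|^2\leq\rho^2\|f\|$ for each $f\in M$. Hence $\rho\leq\rho^2$, and so $\rho=1$. For $0<r<1$ we can therefore find $f\in M$ with $\|f\|<1$ and $\psi(f)=2r/(1+r^2)$. The function $h=(f-r)/(1-rf)$ lies in the unit ball of $A$, and $\psi(h)=r$ while $\varphi(h)=-r$. Letting $r\to1$ gives $\|\varphi-\psi\|=2$.
\end{proof}

The second lemma is a case of the classical maximum principle on analytic varieties. It can be proved by calculus alone.

\begin{lemma}\label{max}
Let $F$ and $g$ be polynomials on $\C^N$, $N\geq2$, with $F(0)=0$. Then there is a point $x\in S$ with $F(x)=0$ and $|g(x)|\geq|g(0)|$.
\end{lemma}

\begin{proof}
For each positive integer $k$, let $x_k$ be a point at which
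\[
u_k(z)=|g(z)|^2+|z|^2/k-k|F(z)|^2
\]
attains its maximum over $\overline B$. Since $N\geq2$, there is a unit vector $v$ with $\sum_j v_j\,(\partial F/\partial z_j)(x_k)=0$. For holomorphic $h$ of one variable we have $\Delta|h|^2=4|h'|^2$, so the Laplacian of $\lambda\mapsto u_k(x_k+\lambda v)$ at $\lambda=0$ is at least $4/k$. Thus $x_k$ is not an interior maximum, and so $x_k\in S$. The inequality $u_k(0)\leq u_k(x_k)$ now reads
\[
|g(0)|^2+k|F(x_k)|^2\leq|g(x_k)|^2+1/k.
\]
The right side is bounded in $k$, so $F(x_k)\to0$, and any cluster point of $(x_k)$ serves as $x$.
\end{proof}

\section{A Hull on Which the Squares Are Dense}

We now prove Theorem~\ref{main}. List the polynomials whose coefficients have rational real and imaginary parts in a sequence $p_1,p_2,\ldots$ in which each occurs infinitely often. For each $n$, choose $a_n\in\C$ with $a_n^2=p_n(0)$, and put
\[
t_n=n\Bigl(|a_n|+\sqrt{\|p_n\|_S+1}\,\Bigr).
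\]
Define polynomials $F_n$ by
\[
F_1=z_1,\qquad F_{n+1}=(a_n+t_nF_n)^2-p_n.
\]
By induction, $F_n(0)=0$ for every $n$. Set
\[
X_n=\{z\in S:|F_n(z)|\leq 1/n\},\qquad X=\bigcap_{n=1}^\infty X_n.
\]

\emph{The sets $X_n$ decrease.} On $X_{n+1}$ we have $|a_n+t_nF_n|^2\leq\|p_n\|_S+1$. Hence $t_n|F_n|\leq|a_n|+\sqrt{\|p_n\|_S+1}=t_n/n$ there, and so $X_{n+1}\subset X_n$.

\emph{The origin lies in $\wX\setminus X$.} Let $g$ be a polynomial. The compact sets $\{z\in X_n:|g(z)|\geq|g(0)|\}$ decrease, and they are nonempty by Lemma~\ref{max} applied to $F_n$. They therefore have a common point. Thus $X$ is nonempty and $|g(0)|\leq\|g\|_X$. So $0\in\wX$, while $0\notin X$ because $X\subset S$.

\emph{The squares are dense in $P(X)$.} Since $X\subset X_{n+1}$,
\begin{equation}\label{approx}
\bigl\|(a_n+t_nF_n)^2-p_n\bigr\|_X\leq\frac1{n+1}.
\end{equation}
Each polynomial in our list equals $p_n$ for arbitrarily large $n$, and so is a uniform limit on $X$ of squares of polynomials. The listed polynomials are dense in $P(X)$, so the squares are dense too.

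Lemma~\ref{squares} now completes the proof. \hfill$\square$

\section{A Cantor Set in $\C^3$}

To prove Theorem~\ref{cantor}, we replace the sphere by a Cantor set. We need two results of Izzo, neither of which was used above.
\begin{itemize}
\item[(i)] There is a Cantor set $\Sigma\subset\C^3$ whose $2$-polynomial hull contains $\overline B$ \cite[Theorem~6.1]{Izzo-spaces}. In particular, if $x_0\in\overline B$ and $V$ is an analytic subvariety of $\C^3$ of pure codimension one through $x_0$, then $V$ meets $\Sigma$ and $x_0\in\widehat{\Sigma\cap V}$.
\item[(ii)] If $X\subset\C^N$ is compact and $E$ is its largest perfect subset, then $\widehat E\setminus E\supset\wX\setminus X$ \cite[Lemma~4.2]{Izzo-spaces}.
\end{itemize}

Choose $x_0\in\overline B\setminus\Sigma$ and translate so that $x_0=0$. By (i), the conclusion of Lemma~\ref{max} holds with $\Sigma$ in place of $S$: take $V$ to be the zero set of $F$, or any complex hyperplane through the origin if $F$ vanishes identically. Section~3 used nothing else about $S$ except that it is compact and omits the origin. It therefore yields a compact set $X\subset\Sigma$ that satisfies \eqref{approx} and has $0\in\wX\setminus X$.

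Let $E$ be the largest perfect subset of $X$. By (ii), $0\in\widehat E\setminus E$. So $E$ is a nonempty perfect subset of $\Sigma$, and hence is a Cantor set. The estimate \eqref{approx} remains valid on $E$, so the squares are dense in $P(E)$, and Lemma~\ref{squares} applies. \hfill$\square$

\end{document}
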